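\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\IM}{\mathit{IndMatch}_m}
\DeclareMathOperator{\med}{med}

\title{A Short Proof of the Size Lower Bound for Tree-Like OBDD Refutations of the Indirect Matching Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Segerlind's theorem that the CNF $\IM$ requires tree-like OBDD refutations of size $2^{\Omega(m)}$ under every variable ordering. In terms of the formula size $N$, the bound is $2^{\Omega(\sqrt[7]{N/\log N})}$. The proof needs no lower bound for set-disjointness and does not turn the refutation into a communication protocol. Instead it follows one explicit measure on rectangles through the refutation. Beyond averaging, it uses only Hall's theorem and Bessel's inequality.
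\end{abstract}

\section{Introduction}

An ordered binary decision diagram (OBDD) represents a Boolean function by a branching program that reads its variables in a fixed order~\cite{bryant}. Several satisfiability algorithms choose an order, conjoin the OBDDs of the input clauses, and quantify away variables that are no longer needed. On an unsatisfiable CNF, such a run is a tree-like refutation in the proof system of Atserias, Kolaitis and Vardi~\cite{akv}. Since the algorithm chooses the order, a lower bound on its running time has to hold for all orders.

\subsection{The Result and Earlier Work}

Segerlind~\cite{seg} introduced the CNFs $\IM$ for this purpose. His main theorem, Theorem~8 of~\cite{seg}, is a $2^{\Omega(m)}$ lower bound on their tree-like refutations under all orders. We prove the same bound for the same formulas and proof system (Theorem~\ref{main}).

The argument of~\cite{seg} converts the refutation into a two-player search protocol. It then reduces set-disjointness to the search problem, in the manner of Raz and Wigderson~\cite{rw}. Most of its length goes to analyzing a non-uniform distribution that fits the reduction to an arbitrary partition of the variables. We use none of these steps.

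Dropping the conversion also matters for the strength of the bound. Lemma~4 of~\cite{seg} states, by appeal to standard arguments, that a refutation of size $S$ yields a protocol of cost $O(\log S)$. The standard argument~\cite{ipu} evaluates $O(\log S)$ lines, and an OBDD line can cost $\log S$ bits. This gives cost $O(\log^2 S)$, and hence only $S\ge 2^{\Omega(\sqrt m)}$. (The abstract of a later revision of~\cite{seg} gives the bound as $2^{N^{\Omega(1)}}$.) Our proof obtains the full exponent without that lemma.

Later lower bounds for all orders concern other formulas. Kraj\'{\i}\v{c}ek~\cite{kra} treats DAG-like refutations by feasible interpolation. Segerlind~\cite{seg2} and Buss, Itsykson, Knop and Sokolov~\cite{biks} separate OBDD systems from other proof systems and from each other. We know of no way to recover the bound $2^{\Omega(m)}$ for $\IM$ from these results.

\subsection{The Technique and its Sources}

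We give one player a short \emph{interval} of the order and give the other player everything else. This removes the ordering at the start and leaves a plain search problem: given $r+1$ disjoint edges and $r$ vertices, find an edge that avoids the vertices.

We then define a measure $\phi$ on rectangles of inputs. It is large on the whole input space and zero on any rectangle that determines an answer. Up to a constant factor and an exponentially small error, it is preserved when a rectangle is split according to a few OBDDs, and also when the pieces are merged again. Merging lets us forget lines that we have already examined. Each halving of the refutation therefore costs only a constant factor, and the total loss is polynomial in $S$.

Several ingredients are borrowed. The use of pairwise independence comes from~\cite{seg}, and three-vertex gadgets with a planted edge come from~\cite{rw,seg}. Conditioning on a random partition that makes the two inputs independent is Razborov's method~\cite{raz}, applied to matchings by Rothvoss~\cite{rot}. The halving of trees follows Brent~\cite{brent}. Lemma~\ref{mirror}, which passes between a row measure and a column measure, is close in spirit to the mirror set lemma of Korten~\cite{kor}, who builds on~\cite{grss}. Lemma~\ref{junta} is an elementary form of the principle that rectangles are nearly nonnegative juntas~\cite{glmwz,kmr}; see~\cite{oai,kl} for recent related work in the semidefinite setting. We claim no novelty for that principle.

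\subsection{Outline}

Sections~\ref{notation}--\ref{cnf} contain the definitions, and Section~\ref{search} removes the ordering. Section~\ref{bound} states the properties of $\phi$ and derives the lower bound from them. Section~\ref{layouts} constructs $\phi$, using one probability estimate that is proved in Section~\ref{smoothness}.

\subsection{An Open Question}

Does $\IM$ require DAG-like refutations of size $2^{\Omega(m)}$? Our argument loses a constant factor per level, so it needs a refutation that can be balanced. For the related problem of monotone circuit size for matching, the best bounds we know of are about $2^{\sqrt n}$ on $n$ vertices~\cite{cgrss,rao}.

\section{Notation and Background}\label{notation}

We write $[n]=\{1,\dots,n\}$, and $\chi_E$ for the indicator of an event $E$. Random choices are uniform. A \emph{rectangle} is a product set $X\times Y$.

The median, $\med$, of $t$ numbers is the $\lceil t/2\rceil$-th largest of them. Thus the median is at least $\theta$ if and only if at least $t/2$ of the numbers are at least $\theta$.

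\begin{definition}
Two numbers $a,b\ge0$ are \emph{$\epsilon$-comparable} if $a\le 64b+\epsilon$ and $b\le 64a+\epsilon$.
\end{definition}

If several comparable pairs are added, the sums are comparable and the errors $\epsilon$ add.

We use two textbook facts. \emph{Hall's theorem} says that if every subset $J'$ of one side $J$ of a bipartite graph has at least $|J'|$ neighbors, then some matching covers $J$. \emph{Bessel's inequality} gives, for $f:\{0,1\}^k\to\mathbb{R}$,
\[
(\E f)^2+\sum_{a=1}^k\bigl(\E_w[f(w)(-1)^{w_a}]\bigr)^2\le \E f^2 .
\]

The following parameters are fixed throughout. Put $k=2^{130}$, $K=800k$ and $h=\lfloor m/K\rfloor$. Let $t$ be the largest integer with $2+(5k-2)t\le h/(2K)$, and put
\[
n=2+(5k-2)t,\qquad r=(2k-1)t,\qquad \eta=32\,t\,2^{-t}.
\]
Then $t=\Omega(m)$. We take $m$ large enough that $t\ge3$.

\section{The OBDD Refutation System}

\begin{definition}
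Fix a linear order on a set of variables. An \emph{OBDD} is a rooted acyclic graph whose sinks are labeled true or false. Every other node queries a variable and has one outgoing arc for each answer. Along each path, the queried variables strictly increase in the order. An assignment determines a path from the root, and the value of the OBDD is the label of the sink reached. Its \emph{size} is its number of nodes.
\end{definition}

\begin{definition}
A \emph{tree-like OBDD refutation} of a CNF is a rooted tree of OBDDs, called \emph{lines}, that all use the same order. Each leaf computes a clause of the CNF. Every other line has one or two children, its \emph{premises}, and is implied by their conjunction. The root is the one-node OBDD ``false''. The \emph{size} of the refutation is the total size of its lines.
\end{definition}

This covers the conjunction, projection and subsumption rules of~\cite{akv,seg}.

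\section{The Hard CNF: Indirect Matching}\label{cnf}

Let $m$ be a power of $3$. Identify $[3m]$ with a finite field, and let $\Pi$ be the set of maps $u\mapsto au+b$ with $a\ne0$. We need only that $\Pi$ is pairwise independent: a random $\pi\in\Pi$ sends any two distinct points to a uniformly random pair of distinct points.

The CNF $\IM$ of~\cite{seg} has three kinds of variables. The \emph{edge variable} $x^i_e$, for $i\in[m]$ and $e\in\binom{[3m]}2$, places $e$ in edge row $i$. The \emph{vertex variable} $y^j_u$, for $j\in[2m+1]$ and $u\in[3m]$, places $u$ in vertex row $j$. Finally, a string $\vec z$ of $\lceil\log_2|\Pi|\rceil$ variables encodes a member of $\Pi$, and every member has a code. The clauses are:
\begin{enumerate}
\item $\bigvee_e x^i_e$, for each $i$.
\item $\neg x^i_e\vee\neg x^{i'}_{e'}$, for $i\ne i'$ and $e\cap e'\ne\emptyset$.
\item $\bigvee_u y^j_u$, for each $j$.
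\item $\neg y^j_u\vee\neg y^{j'}_u$, for $j\ne j'$ and each $u$.
\item $(\vec z\ne\sigma)\vee\neg x^i_{\{u,v\}}\vee\neg y^j_{\pi(u)}\vee\neg y^{j'}_{\pi(v)}$, for each code $\sigma$ and all $i,j,j',\{u,v\}$. Here $\pi$ is the permutation encoded by $\sigma$, and $\vec z\ne\sigma$ is written as a disjunction of literals.
\end{enumerate}
The CNF is unsatisfiable, because a set containing none of $m$ disjoint edges omits at least $m$ of the $3m$ vertices. Its size is $N=O(m^7\log m)$.

\section{From Orderings to Search}\label{search}

\begin{definition}
Let $\cM$ be the set of matchings with $r+1$ edges on $[n]$, and let $\cC=\binom{[n]}r$. An edge is \emph{bad} for $(M,C)\in\cM\times\cC$ if it belongs to $M$ and is disjoint from $C$.
\end{definition}

\begin{lemma}\label{embed}
For every order on the variables of $\IM$ there are an interval $B$ of the order, a set $\cM_0\subseteq\cM$ with $|\cM_0|\ge(3/4)^t|\cM|$, and assignments $A_{M,C}$ for $(M,C)\in\cM_0\times\cC$, such that:
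\begin{enumerate}
\item The values of the variables in $B$ depend only on $C$, and all other values depend only on $M$.
\item For each clause there is an edge that is bad for $(M,C)$ whenever $A_{M,C}$ falsifies that clause.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the order into $K$ intervals, each containing at most a $2/K$ fraction of the edge variables. Let $B$ be one that contains at least a $1/K$ fraction of the vertex variables.

\emph{The vertex rows.} Call row $j$ and vertex $u$ adjacent if $y^j_u\in B$. Keep only the $h$ vertices of largest degree. For a set $J$ of rows, let $\Gamma(J)$ be its set of kept neighbors. The average row has at least $h/K$ kept neighbors. Hence at least $(2m+1)/(2K)\ge h$ rows have at least $h/(2K)\ge n$ kept neighbors. Call these rows heavy.

The set $J$ of all heavy rows satisfies $|\Gamma(J)|\le|J|+r$. Replace $J$ by a minimal nonempty subset with this property. It is not a singleton, since $n>r+1$. Each nonempty proper subset $J'$ has $|\Gamma(J')|\ge|J'|+r+1$, and taking $|J'|=|J|-1$ shows that $|\Gamma(J)|=|J|+r$. By Hall's theorem,
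\begin{equation}\label{hall}
\text{after deleting any $r$ vertices of $\Gamma(J)$, the rest can be perfectly matched with $J$.}
\end{equation}

\emph{The edge rows.} Fix an $n$-element subset of $\Gamma(J)$, and let $W$ be its preimage under a random $\pi\in\Pi$. Each edge lies inside $W$ with probability $\binom n2/\binom{3m}2$. So we can fix a $\pi$ for which at most $\frac2K m\binom n2$ variables $x^i_e\in B$ have $e\subseteq W$. At least $m/2\ge r+1$ edge rows then have at most $\frac4K\binom n2$ such variables each. Let $I$ consist of $r+1$ of these rows, and identify $W$ with $[n]$.

Let $\cM_0$ consist of the matchings whose edges can be placed in the rows of $I$, one per row, using only variables outside $B$. To estimate its size, generate a uniform member of $\cM$ by drawing a pair of unused vertices of $W$ for each row of $I$ in turn. At the end, $n-2(r+1)=kt\ge n/5$ vertices are unused, so every draw has at least $\frac1{25}\binom n2$ options. Given the earlier draws, it needs a variable of $B$ with probability at most $100/K=1/(8k)$. Since $r+1\le2kt$,
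\[
|\cM_0|/|\cM|\ge\bigl(1-\tfrac1{8k}\bigr)^{2kt}\ge(3/4)^t .
\]

\emph{The assignment.} Set $\vec z$ to a code for $\pi$. Place the edges of $M$ in the rows of $I$, using variables outside $B$. By~\eqref{hall}, place the vertices of $\Gamma(J)\setminus\pi(C)$ in the rows of $J$, using variables in $B$.

The remaining rows are filled independently of $M$ and $C$. There are $3m-|J|-r\ge2m$ vertices outside $\pi^{-1}(\Gamma(J))$. Fix $m-r-1$ disjoint edges on them, and place these in the remaining edge rows. Discarding one end of each such edge leaves $2m+1-|J|$ of those vertices. Place their images under $\pi$ in the remaining vertex rows. Set all other variables to $0$.

Condition~1 holds by construction, and all clauses of types 1--4 are satisfied. A clause of type~5 can be false only if its edge $\{u,v\}$ lies in $M$ and avoids $C$. This gives Condition~2.
\end{proof}

\section{The Measure and the Lower Bound}\label{bound}

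\begin{lemma}[proof in Section~\ref{layouts}]\label{key}
There is a nonnegative function $\phi$ on the rectangles of $\cM\times\cC$ such that:
\begin{enumerate}
\item $\phi(X\times\cC)=|X|/|\cM|$.
\item $\phi(R)=0$ if a single edge is bad for every pair in $R$. In particular, $\phi(\emptyset)=0$.
\item If $X_1,\dots,X_q$ partition $X$, then $\phi(X\times Y)=\sum_s\phi(X_s\times Y)$.
\item If $Y_1,\dots,Y_q$ partition $Y$, then $\phi(X\times Y)$ and $\sum_s\phi(X\times Y_s)$ are $9q\eta$-comparable.
\end{enumerate}
\end{lemma}

For the rest of this section, fix a tree-like refutation of $\IM$ of size $S$, and apply Lemma~\ref{embed} to its order. An \emph{input} is a pair $(M,C)\in\cM_0\times\cC$. The value of a line on this input is its value on $A_{M,C}$.

\subsection{Cells and Fragments}

A player who knows $M$ and a player who knows $C$ can evaluate a set $\cF$ of lines with three messages. The first player runs each OBDD through the variables before $B$ and announces the nodes reached. The second continues through $B$ and announces the nodes reached. The first finishes and announces the values.

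The inputs that produce a given triple of messages form a rectangle, which we call an \emph{$\cF$-cell}. If $Z$ is a union of $\cF$-cells, let $\Phi_\cF(Z)$ be the sum of $\phi$ over those cells. Put $\epsilon=36S^{28}\eta$.

\begin{lemma}\label{refine}
Let $\cF\subseteq\cG$ be sets of lines with $|\cF|\le2$ and $|\cG|\le12$. If $Z$ is a union of $\cF$-cells, then $\Phi_\cF(Z)$ and $\Phi_\cG(Z)$ are $\epsilon$-comparable.
\end{lemma}

\begin{proof}
The three messages for $\cG$ split an $\cF$-cell $R$ into $\cG$-cells. The first splits the matching side into at most $S^{12}$ parts. In each of these, the second splits the other side into at most $S^{12}$ parts. The third splits matching sides again. By Conditions 3 and~4 of Lemma~\ref{key}, $\phi(R)$ and $\Phi_\cG(R)$ are $9S^{24}\eta$-comparable. Now sum over the $\cF$-cells in $Z$, of which there are at most $4S^4$.
\end{proof}

\begin{definition}
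There are two kinds of \emph{fragment}, each with a set of leaves and an event.
\begin{itemize}
\item For a line $F$, the fragment $[F]$ has the leaves of the subtree at $F$. Its event is the set of inputs on which $F$ is false.
\item For a line $G$ in that subtree, the fragment $[F,G]$ has the leaves of $[F]$ that are not leaves of $[G]$. Its event is the set of inputs on which $F$ is false and $G$ is true.
\end{itemize}
The \emph{weight} of a fragment is its number of leaves. Its \emph{measure} is $\Phi_\cF(Z)$, where $Z$ is its event and $\cF$ is $\{F\}$ or $\{F,G\}$, respectively.
\end{definition}

Every input in the event of a fragment falsifies one of its leaves. To find such a leaf, start at $F$ and keep moving to a false premise. This walk cannot pass through the true line $G$.

\begin{lemma}\label{halve}
The event of a fragment of weight $\ell\ge2$ is covered by the events of at most five fragments of weight at most $\ell/2$.
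\end{lemma}

\begin{proof}
For $[F]$, let $H$ be a line of its subtree, as far from $F$ as possible, such that $[H]$ has weight greater than $\ell/2$. Then $H$ is not a leaf. Use $[F,H]$ together with $[H']$ for each premise $H'$ of $H$. These are at most three fragments.

For $[F,G]$, let $H$ be the last line on the path from $F$ to $G$ such that $[F,H]$ has weight at most $\ell/2$. Then $H\ne G$. Let $H_0$ be the next line on the path. Since $[F,H_0]$ has weight greater than $\ell/2$, the line $H$ has a second premise $H_1$. Use $[F,H]$, $[H_0,G]$ and $[H_1]$. The first two have weight at most $\ell/2$, and the third has weight at most $\ell$. If the third has weight at least $2$, replace it by at most three fragments as in the first case.

In both cases the events form a cover, because $H$ is either true or has a false premise.
\end{proof}

\subsection{The Lower Bound}

\begin{theorem}\label{main}
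There is a constant $\gamma>0$ such that, for all large $m$ and under every variable order, $\IM$ has no tree-like OBDD refutation of size less than $2^{\gamma m}$. In terms of the size $N$ of the formula, such refutations have size $2^{\Omega(\sqrt[7]{N/\log N})}$.
\end{theorem}

\begin{proof}
We show by induction that a fragment of weight $\ell$ has measure at most $321\,\epsilon\,\ell^{15}$.

If $\ell\le1$, its event is empty or falsifies a single clause throughout. Its measure is then $0$, by Condition~2 of Lemma~\ref{embed} and Condition~2 of Lemma~\ref{key}.

If $\ell\ge2$, cover its event $Z$ by events $Z_s$ as in Lemma~\ref{halve}. Let $\cF$ and $\cF_s$ be the sets of lines that name these fragments, and let $\cG$ be their union, so that $|\cG|\le12$. Every $\cG$-cell in $Z$ lies in some $Z_s$. Applying Lemma~\ref{refine} to $Z$ and then to each $Z_s$ gives
\begin{align*}
\Phi_\cF(Z)&\le64\sum_s\Phi_\cG(Z_s)+\epsilon
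\le2^{12}\sum_s\Phi_{\cF_s}(Z_s)+321\epsilon\\
&\le321\epsilon\bigl(5\cdot2^{12}(\ell/2)^{15}+1\bigr)
\le321\,\epsilon\,\ell^{15}.
\end{align*}

Now let $F$ be the root. The fragment $[F]$ has weight at most $S$, and its event is the single cell $\cM_0\times\cC$. Therefore
\[
(3/4)^t\le\phi(\cM_0\times\cC)\le321\,\epsilon\,S^{15}\le2^{19}\,t\,2^{-t}S^{43}.
\]
So $S^{43}\ge(3/2)^t/(2^{19}t)$, and $t=\Omega(m)$ gives the first claim. The second follows from $N=O(m^7\log m)$.
\end{proof}

\section{Layouts}\label{layouts}

\begin{definition}
A \emph{layout} $L$ assigns the vertices of $[n]$ bijectively to the following $2+(5k-2)t$ positions. There is a \emph{planted pair} $(a_0,b_0)$, and there are $t$ \emph{groups}. Group $i$ consists of a \emph{main triple} $(a_i,b_i,c_i)$, together with $k-1$ \emph{spare triples} and $k-1$ \emph{spare pairs}.

A layout determines a random matching $M_L\in\cM$ and a random set $C_L\in\cC$ by the table below. Each ``or'' is decided by an independent fair coin.
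\begin{center}
\begin{tabular}{l|c|c}
part of the layout & edge of $M_L$ & vertex of $C_L$\\ \hline
planted pair $(a_0,b_0)$ & $a_0b_0$ & none\\
main triple $(a_i,b_i,c_i)$ & $a_ib_i$ & $b_i$\\
spare triple $(a,b,c)$ & $ab$ or $ac$ & $a$\\
spare pair $(b,c)$ & $bc$ & $b$ or $c$
\end{tabular}
\end{center}
\end{definition}

Whatever the coins show, $a_0b_0$ is the only bad edge. For a rectangle $X\times Y$, put
\[
P(L)=\Pr[M_L\in X],\qquad Q(L)=\Pr[C_L\in Y].
\]

For $i,j\in[t]$ we define three bijections on layouts. Each exchanges the vertices in certain positions:
\[
\alpha_j:\ b_0\leftrightarrow c_j,\qquad
\beta_i:\ (a_0,b_0)\leftrightarrow(a_i,b_i),\qquad
\tau_{ij}:\ b_i\leftrightarrow c_j .
\]
The map $\alpha_j$ moves the bad edge without changing $C_L$, and $\beta_i$ moves it without changing $M_L$. Applying $\beta_i$ and then $\alpha_j$ changes $M_L$ only by replacing $a_ib_i$ with $a_ic_j$. Applying $\alpha_j$ and then $\beta_i$ changes $C_L$ only by replacing $b_i$ with $c_j$. Hence
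\begin{equation}\label{moves}
P(\alpha_j\beta_iL)=P(\tau_{ij}L),\qquad Q(\beta_i\alpha_jL)=Q(\tau_{ij}L).
\end{equation}

\begin{definition}
The measure $\phi$ and its mirror image $\psi$ are
\[
\phi(X\times Y)=\E_L\bigl[P(L)\,\med_i Q(\beta_iL)\bigr],\qquad
\psi(X\times Y)=\E_L\bigl[Q(L)\,\med_j P(\alpha_jL)\bigr].
\]
\end{definition}

Since $P$ is additive in $X$, so is $\phi$. Likewise $\psi$ is additive in $Y$. We show that the two measures nearly agree, using the fact that a small change in the layout seldom lowers $P$ or $Q$ by much.

\begin{lemma}[smoothness lemma, proof in Section~\ref{smoothness}]\label{smooth}
Let $g$ be $P$ or $Q$. Call $L$ \emph{rough} for $g$ if $g(\tau_{ij}L)<g(L)/2$ for more than $t^2/8$ pairs $(i,j)$. Then $\E_L[g(L)\chi_{L\text{ is rough}}]\le\eta$.
\end{lemma}

\begin{lemma}\label{mirror}
On every rectangle, $\phi\le8\psi+\eta$ and $\psi\le8\phi+\eta$.
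\end{lemma}

\begin{proof}
Suppose $L$ is not rough for $P$. Then at most $t/4$ indices $i$ have $P(\tau_{ij}L)<P(L)/2$ for more than $t/2$ indices $j$. By~\eqref{moves}, every other $i$ satisfies
\[
\med_jP(\alpha_j\beta_iL)\ge P(L)/2 .
\]
Also, at least $t/2$ indices $i$ satisfy $Q(\beta_iL)\ge\med_{i'}Q(\beta_{i'}L)$. At least $t/4$ indices have both properties, so
\[
\E_i\bigl[Q(\beta_iL)\,\med_jP(\alpha_j\beta_iL)\bigr]\ge\tfrac18\,P(L)\,\med_{i}Q(\beta_{i}L).
\]
The left side is nonnegative, and its average over all $L$ is $\psi$, because each $\beta_i$ is a bijection. Thus the layouts that are not rough contribute at most $8\psi$ to $\phi$. The rough layouts contribute at most $\eta$, by Lemma~\ref{smooth} and $Q\le1$.

For the second inequality, interchange $P$ with $Q$ and $\alpha_j$ with $\beta_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
If $Y=\cC$ then $Q=1$. For a uniform layout, $M_L$ is uniform on $\cM$ by symmetry. This gives Condition~1.

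For Condition~2, let $e$ be bad throughout $X\times Y$, and suppose $P(L)>0$. If $Q(\beta_iL)>0$, then $P$ and $Q$ are both positive at $\beta_iL$. So $X\times Y$ contains a pair whose only bad edge is $a_ib_i$, and therefore $a_ib_i=e$. This happens for at most one $i$. Since $t\ge3$, we get $\med_iQ(\beta_iL)=0$.

Condition~3 was noted above. For Condition~4, write $R=X\times Y$ and $R_s=X\times Y_s$. Lemma~\ref{mirror} and $\psi(R)=\sum_s\psi(R_s)$ give
\begin{align*}
\phi(R)&\le8\sum_s\psi(R_s)+\eta\le64\sum_s\phi(R_s)+(8q+1)\eta,\\
\sum_s\phi(R_s)&\le8\psi(R)+q\eta\le64\,\phi(R)+(q+8)\eta.
\end{align*}
Both error terms are at most $9q\eta$.
\end{proof}

\section{Smoothness of Random Subcubes}\label{smoothness}

Let $f$ be a function on $(\{0,1\}^k)^t$. For $p\in[k]^t$ and $v\in\{0,1\}^t$, define
\[
f_p(v)=\E_w\bigl[f(w)\mid w_{i,p_i}=v_i\text{ for all }i\in[t]\bigr].
\]
This is the average of $f$ over a subcube that fixes one bit in each block. For $\rho\in\{0,1,*\}^t$, let $|\rho|$ be the number of entries other than $*$, and write $\rho\sim v$ if all those entries agree with $v$.

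\begin{lemma}\label{junta}
For any $t\ge0$ and any $f\ge0$ there are coefficients $\lambda_p(\rho)\ge0$ such that
\[
f_p(v)=\sum_{\rho\sim v}\lambda_p(\rho)\quad\text{for all }p,v,
\qquad\text{and}\qquad
\E_p\sum_\rho(k/4)^{|\rho|}\lambda_p(\rho)^2\le\E f^2 .
\]
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$, the only coefficient is the constant $f$.

For $t\ge1$, write $w=(w_1,w')$. For $a\in[k]$ and $s\in\{0,1\}$, define nonnegative functions of $w'$ by
\[
g^{a,s}(w')=\E_{w_1}[f(w_1,w')\mid w_{1,a}=s],\qquad
f^{a,*}=\min(g^{a,0},g^{a,1}),\qquad
f^{a,s}=g^{a,s}-f^{a,*}.
\]
Fix $w'$. Let $\mu=\E_{w_1}f$ and $\delta_a=\E_{w_1}[f\cdot(-1)^{w_{1,a}}]$, so that $g^{a,0}=\mu+\delta_a$ and $g^{a,1}=\mu-\delta_a$. Then $0\le f^{a,*}\le\mu$. One of $f^{a,0},f^{a,1}$ is $0$, and the other is $2|\delta_a|$. By Bessel's inequality,
\begin{equation}\label{step}
\E_a\Bigl[(f^{a,*})^2+\tfrac k4(f^{a,0})^2+\tfrac k4(f^{a,1})^2\Bigr]
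\le\mu^2+\sum_{a=1}^k\delta_a^2\le\E_{w_1}f^2 .
\end{equation}
For $s\in\{0,1,*\}$, apply the induction hypothesis to $f^{a,s}$, and let $\lambda_{(a,p')}(s,\rho')$ be its coefficient at $p',\rho'$. The required identity follows from $g^{a,v_1}=f^{a,*}+f^{a,v_1}$. The required inequality follows from the induction hypothesis and the average of~\eqref{step} over $w'$.
\end{proof}

\begin{lemma}\label{cube}
Let $0\le f\le1$, and let $v^i$ denote $v$ with bit $i$ flipped. Call $(p,v)$ \emph{steep} if $f_p(v^i)<f_p(v)/2$ for more than $t/8$ indices $i$. Then
$\E_{p,v}[f_p(v)\chi_{(p,v)\text{ is steep}}]\le32\cdot2^{-t}$.
\end{lemma}

\begin{proof}
Take the coefficients from Lemma~\ref{junta}, and let $T_p=\sum_{|\rho|>t/32}\lambda_p(\rho)$. Flipping bit $i$ can remove from the sum for $f_p(v)$ only terms with $\rho_i\ne*$. For a steep pair, adding these losses over $i$ gives
\[
\frac t{16}f_p(v)\le\sum_{\rho\sim v}|\rho|\,\lambda_p(\rho)\le\frac t{32}f_p(v)+t\,T_p .
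\]
Hence $f_p(v)\le32T_p$. There are $3^t$ strings $\rho$, and $(k/4)^{t/32}=16^t$. By the Cauchy--Schwarz inequality,
\[
(\E_pT_p)^2\le3^t\,\E_p\sum_{|\rho|>t/32}\lambda_p(\rho)^2\le(3/16)^t\,\E f^2\le4^{-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{smooth}]
Call $L$ \emph{$s$-rough} if $g(\tau_{ij}L)<g(L)/2$ for more than $t/8$ of the pairs with $j\equiv i+s\pmod t$. A rough layout is $s$-rough for one of the $t$ residues $s$. Rotating the vertices $c_1,\dots,c_t$ by $s$ places changes neither $M_L$ nor $C_L$, and it carries the $s$-rough layouts bijectively to the $0$-rough ones. So it suffices to prove
\begin{equation}\label{zero}
\E_L[g(L)\chi_{L\text{ is $0$-rough}}]\le32\cdot2^{-t}.
\end{equation}

We single out $k$ \emph{items} in each group $i$, and number them by their positions. If $g=P$, they are the main triple and the spare triples. If $g=Q$, they are the pair $(b_i,c_i)$ and the spare pairs. In both cases the first is the \emph{main item}, and every item has a $b$-vertex and a $c$-vertex.

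Fix $L$. Given $w\in(\{0,1\}^k)^t$, build a matching (if $g=P$) or a vertex set (if $g=Q$) as in the table, with one change: item number $d$ of group $i$ uses its $b$-vertex if $w_{i,d}=0$ and its $c$-vertex if $w_{i,d}=1$. Let $f(w)$ indicate whether the result lies in $X$ or $Y$, respectively.

Obtain $L_{p,v}$ from $L$ by doing the following in every group $i$: exchange item $p_i$ with the main item, and then apply $\tau_{ii}$ if $v_i=1$. In this layout the choice at the former item $p_i$ is fixed to $v_i$, and the other items are decided by coins. Therefore
\[
g(L_{p,v})=f_p(v),\qquad\tau_{ii}L_{p,v}=L_{p,v^i}.
\]
So $L_{p,v}$ is $0$-rough exactly when $(p,v)$ is steep. For fixed $p$ and $v$, the map $L\mapsto L_{p,v}$ is a bijection. Averaging Lemma~\ref{cube} over $L$ now gives~\eqref{zero}.
\end{proof}

\section{Closing Remarks}

The tree structure is needed only for the halving in Lemma~\ref{halve}. The factor $S^{15}$ in the final inequality pays for the halvings, and the factor $S^{28}$ pays for the cells. A protocol accumulates the messages for every line that it evaluates, whereas our argument never holds more than twelve lines at once. This is why no factor $S^{\log S}$ appears.

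We have not optimized the constants. The values above allow $\gamma=2^{-420}$, so, as in~\cite{seg}, the bound is of asymptotic interest only.

\begin{thebibliography}{99}

\bibitem{akv} A.~Atserias, P.~Kolaitis and M.~Vardi. Constraint propagation as a proof system. In \emph{Proc.\ CP}, 2004.

\bibitem{brent} R.~Brent. The parallel evaluation of general arithmetic expressions. \emph{J.~ACM} 21, 1974.

\bibitem{bryant} R.~Bryant. Graph-based algorithms for Boolean function manipulation. \emph{IEEE Trans.\ Computers} 35, 1986.

\bibitem{biks} S.~Buss, D.~Itsykson, A.~Knop and D.~Sokolov. Reordering rule makes OBDD proof systems stronger. ECCC TR18-041, 2018.

\bibitem{cgrss} B.~Cavalar, M.~G\"o\"os, A.~Riazanov, A.~Sofronova and D.~Sokolov. Monotone circuit complexity of matching. arXiv:2507.16105, 2025.

\bibitem{glmwz} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson and D.~Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM J.~Comput.} 45, 2016.

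\bibitem{grss} M.~G\"o\"os, A.~Riazanov, A.~Sofronova and D.~Sokolov. Top-down lower bounds for depth-four circuits. In \emph{Proc.\ FOCS}, 2023.

\bibitem{ipu} R.~Impagliazzo, T.~Pitassi and A.~Urquhart. Upper and lower bounds for tree-like cutting planes proofs. In \emph{Proc.\ LICS}, 1994.

\bibitem{kor} O.~Korten. Top-down lower bounds for all depths. arXiv:2609.38677, 2026.

\bibitem{kl} P.~Kothari and A.~Lin. Exponential lower bounds on semidefinite programming relaxations for CSPs. arXiv:2612.02300, 2026.

\bibitem{kmr} P.~Kothari, R.~Meka and P.~Raghavendra. Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. In \emph{Proc.\ STOC}, 2017.

\bibitem{kra} J.~Kraj\'{\i}\v{c}ek. An exponential lower bound for a constraint propagation proof system based on ordered binary decision diagrams. \emph{J.~Symbolic Logic} 73, 2008.

\bibitem{oai} OpenAI. Exponential PSD rank of positively shifted matching matrices. Preprint, github.com/openai/math, October 2026.

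\bibitem{rao} A.~Rao. Monotone circuit lower bounds from spread matchings. ECCC TR26-129, 2026.

\bibitem{rw} R.~Raz and A.~Wigderson. Monotone circuits for matching require linear depth. \emph{J.~ACM} 39, 1992.

\bibitem{raz} A.~Razborov. On the distributional complexity of disjointness. \emph{Theoret.\ Comput.\ Sci.} 106, 1992.

\bibitem{rot} T.~Rothvoss. The matching polytope has exponential extension complexity. \emph{J.~ACM} 64, 2017.

\bibitem{seg} N.~Segerlind. Nearly-exponential size lower bounds for symbolic quantifier elimination algorithms and OBDD-based proofs of unsatisfiability. arXiv:cs/0701054, January 2007. A revised version is ECCC TR07-009, revision~1, July 2007.

\bibitem{seg2} N.~Segerlind. On the relative efficiency of resolution-like proofs and ordered binary decision diagram proofs. ECCC TR07-126, 2007.

\end{thebibliography}

\end{document}
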